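\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{conj}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\Nm}{\mathrm{N}}

\begin{document}

\title{A short disproof of the Jang--Kim conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kala showed that the bound conjectured by Jang and Kim for the norms of indecomposable integers in real quadratic fields is false. We give a proof of about one page that uses neither continued fractions nor a computer: the failure of the bound in $\mathbb Q(\sqrt{978\cdot 599})$ is deduced from the identity $18^2\cdot 978-23^2\cdot 599=1$. The same argument applies to infinitely many fields.
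\end{abstract}

\maketitle

\section{Introduction}

The totally positive integers of a real quadratic field $K=\mathbb Q(\sqrt D)$ form an additive semigroup. Its minimal generators are the indecomposable integers, which control, among other things, the number of variables of a universal quadratic form over $\mathcal O_K$ \cite{BK}.

Dress and Scharlau \cite{DS} bounded the norm of an indecomposable by $D$. Jang and Kim \cite{JK} lowered this to $D/N$, where $-N$ is the largest negative norm of an integer of $K$, and proposed a further improvement (Conjecture \ref{conjecture} below). Kala \cite[Theorem 4]{Ka} refuted their conjecture. Guided by power series in the reciprocals of the partial quotients of $\sqrt D$, he found a counterexample $D\equiv 2\pmod 4$ with 23 digits and period length 18, and checked it in Mathematica.

Tinkov\'a and Voutier \cite{TV} then determined the least counterexample in each class modulo 4 by an exhaustive computation; for $D\equiv 2\pmod 4$ it is $25\,982$, with period length 36. They also gave infinite families, and proved that the conjectured bound is wrong by at most $O(\sqrt D)$. Their upper bound has since been improved by Man, Pezlar and Yatsyna \cite{MPY}. In both \cite{Ka} and \cite{TV}, a counterexample rests on three things: the theorem that $-N$ is the norm of a convergent, the classification of indecomposables as semiconvergents, and a computation of norms along the period.

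In this note we prove Kala's result without any of the three. We choose a field whose norm form is diagonal in a second integral basis. One vector of this basis is visibly indecomposable, and the minimum $N$ comes from a single change of sign. Theorem \ref{counterexample} determines $N$, the conjectured bound, and the true maximal norm, just as \cite[Theorem 4]{Ka} does, but for a different $D\equiv 2\pmod 4$; we do not recheck the numerical data of the 23-digit example. Our $D$ lies in the range covered by the computation in \cite{TV}, so the contribution is the proof and not the field. Section \ref{section family}, which is not needed for the disproof, extends the argument to infinitely many $D$ in each of the classes $2,3\pmod 4$.

The individual tools are known. Our starting point is Kala's observation that his $D$ is the product of the maximal norm and the absolute value of a negative norm \cite[end of \S 4]{Ka}. Recognizing an indecomposable by a positive integral linear form, and listing the candidates by subdividing a cone, are standard methods, see e.g.\ \cite{KT}. Bounding a norm from below by taking a solution with the smallest coefficient of $\sqrt D$ is a classical device, used for instance in \cite{ACH}.

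\section{The Jang--Kim conjecture}\label{section conjecture}

Let $D\equiv 2,3\pmod 4$ be positive and squarefree, so that $K=\mathbb Q(\sqrt D)$ has the ring of integers $\mathcal O_K=\mathbb Z[\sqrt D]$. For $\alpha=p+q\sqrt D\in\mathcal O_K$ our notation is as follows:
\begin{itemize}
\item $\Nm(\alpha)=p^2-Dq^2$ is the norm of $\alpha$;
\item $\alpha\succ 0$ means that $\alpha$ is totally positive, i.e., $\Nm(\alpha)>0$ and $p>0$;
\item $\alpha\succ 0$ is indecomposable if it is not a sum of two totally positive elements of $\mathcal O_K$;
\item $N$ is the least positive integer such that $-N$ is the norm of an element of $\mathcal O_K$;
\item $a$ is the least nonnegative solution of $a^2\equiv D\pmod N$.
\end{itemize}

\begin{conj}[{\cite[Conjecture 1]{JK}}, in the form given in \cite{Ka}]\label{conjecture}
Every indecomposable $\alpha\in\mathcal O_K$ satisfies $\Nm(\alpha)\leq (D-a^2)/N$.
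\end{conj}

We shall use the following change of coordinates.

\begin{lemma}\label{coordinates}
Suppose that $D=mn$ for positive integers $m,n$ with
\begin{equation}\label{eq:pell}
18^2m-23^2n=1.
\end{equation}
Give $\alpha=p+q\sqrt D$ the coordinates
$$x=18p-23nq,\qquad y=18mq-23p.$$

a) The map $\alpha\mapsto(x,y)$ is an additive isomorphism $\mathcal O_K\to\mathbb Z^2$, and
$$p=18mx+23ny,\qquad q=23x+18y,\qquad \Nm(\alpha)=mx^2-ny^2.$$

b) We have $\alpha\succ 0$ if and only if $\Nm(\alpha)>0$ and $x>0$.

c) If $\Nm(\alpha)<0$ and $q>0$, then $y>0$.
\end{lemma}

\begin{proof}
Part a) follows by substitution, using \eqref{eq:pell}. The same equation gives $18\sqrt D>23n$ and $18m>23\sqrt D$. So if $|p|>|q|\sqrt D$, then $x$ has the sign of $p$, and if $|p|<|q|\sqrt D$, then $y$ has the sign of $q$. This proves b) and c).
\end{proof}

\begin{theorem}\label{counterexample}
Conjecture \ref{conjecture} fails for $D=978\cdot 599=585\,822$. More precisely:
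\begin{enumerate}
\item $D$ is squarefree and congruent to $2$ modulo $4$.
\item $N=597$.
\item The maximal norm of an indecomposable integer is $978$.
\item $a=168$.
\item $(D-a^2)/N=934<978$.
\end{enumerate}
\end{theorem}

\begin{proof}
The prime factorization $D=2\cdot 3\cdot 163\cdot 599$ gives (1). Put $m=978$ and $n=599$. Then \eqref{eq:pell} reads $316\,872-316\,871=1$, so Lemma \ref{coordinates} applies.

\smallskip
(2) Since $D=765^2+597$, we have $N\leq 597$. For the reverse inequality, take $\alpha=p+q\sqrt D$ of norm $-N$ with $|q|$ minimal. We may assume that $p\geq 0$ and $q\geq 1$. If $q=1$, then $p\leq\lfloor\sqrt D\rfloor=765$ and $N=D-p^2\geq 597$.

Let $q\geq 2$. Lemma \ref{coordinates}c) gives $y>0$. The element with coordinates $(-x,y)$ also has norm $-N$, so $|18y-23x|\geq 18y+23x$ by minimality. Hence $x\leq 0$.

If $x\leq -4$, then $0\leq 18p\leq 23nq-4$, and so by \eqref{eq:pell}
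$$18^2N\geq 18^2mnq^2-(23nq-4)^2=nq^2+184nq-16\geq 372n-16>18^2n.$$
If $-3\leq x\leq 0$, we note that $y\geq|x|+1$, because $ny^2>mx^2$ and $m>n$. Thus
$$N=ny^2-mx^2\geq\min(n,\ 4n-m,\ 9n-4m,\ 16n-9m)=n,$$
the four numbers being $599$, $1418$, $1479$, $782$. In both cases $N\geq n>597$, which is impossible.

\smallskip
(3) The element $\mu=18m+23\sqrt D$ has coordinates $(1,0)$, so it is totally positive of norm $m=978$. By Lemma \ref{coordinates}b), a sum of two totally positive integers has $x\geq 2$. Hence $\mu$ is indecomposable.

This is all that the disproof needs from (3), but let us also show that no larger norm occurs. Conjugation and the map $(x,y)\mapsto(x,-y)$ are additive involutions of $\mathcal O_K$ that preserve the norm and total positivity, and hence also indecomposability. Among the indecomposables of a given norm, choose $\alpha$ with $p$ minimal and $q\geq 0$. Then $y\leq 0$, since otherwise changing the sign of $y$ would decrease $p=18mx+23ny$. As $23x+18y=q\geq 0$, the point $(x,y)$ lies in the cone spanned by two consecutive vectors of the list
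\begin{equation}\label{eq:list}
(1,0),\quad(1,-1),\quad(4,-5),\quad(11,-14),\quad(18,-23).
\end{equation}
Consecutive vectors have determinant $-1$, so $(x,y)$ is a combination of these two with nonnegative integer coefficients. The five corresponding elements have norms $978$, $379$, $673$, $934$, $1$, and are totally positive by Lemma \ref{coordinates}b). Being indecomposable, $\alpha$ is one of them.

\smallskip
(4), (5) We have $D=168^2+597\cdot 934$, and $597$ is the product of the primes $3$ and $199$. So $b^2\equiv D\pmod{597}$ holds if and only if $3\mid b$ and $b\equiv\pm168\pmod{199}$, that is, $b\equiv\pm 168\pmod{597}$. Therefore $a=168$ and $(D-a^2)/N=934$.
\end{proof}

\begin{remark}
The following explains the choice of $D$ and plays no part in the proof. An indecomposable of norm $m=D/n$ violates the conjecture exactly when $a^2>m(n-N)$, so one wants $N$ to be only slightly smaller than $n$. Following the strategy of \cite[\S 4]{Ka}, we looked for a symmetric period with two nearly equal negative norms, placing them at the start and at the centre of the period. In our example
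$$\sqrt D=[765,\overline{2,1,1,3,2,3,1,1,2,1530}],$$
and the two norms $-597$ and $-599$ belong to the convergents $765/1$ and $23n/18$.
\end{remark}

\section{Norms in a family of fields}\label{section family}

In this section we let $(m,n)$ run through further solutions of \eqref{eq:pell}. This gives a short proof that there are infinitely many counterexamples, a statement that was sketched in \cite{Ka}; other families are given in \cite{TV}. The idea of controlling $a$ by making $N$ prime is taken from Kala's sketch.

For an integer $t\geq 0$ put
$$m=978+529t,\qquad n=599+324t,\qquad D=mn,\qquad k=597+323t.$$
Then \eqref{eq:pell} holds, and comparing coefficients shows that
\begin{equation}\label{eq:family}
D=(765+414t)^2+k=(168+91t)^2+k\,(934+505t).
\end{equation}

\begin{prop}\label{family}
Assume that $D\equiv 2,3\pmod 4$ is squarefree.

a) We have $N=k$, and the maximal norm of an indecomposable integer is $m$.

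b) If $k$ is an odd prime or twice an odd prime, then $m-(D-a^2)/N=44+24t$. In particular, Conjecture \ref{conjecture} fails for $D$.
\end{prop}

\begin{proof}
a) Apart from \eqref{eq:pell} and $m>n$, the proofs of (2) and (3) in Theorem \ref{counterexample} used three numerical facts, and these hold for every $t$. First, $D-\lfloor\sqrt D\rfloor^2=k<n$, by \eqref{eq:family} and $k\leq 2(765+414t)$. Second, the numbers
$$4n-m=1418+767t,\quad 9n-4m=1479+800t,\quad 16n-9m=782+423t$$
exceed $n$. Third, the norms of the elements \eqref{eq:list}, namely
$$m,\quad 379+205t,\quad 673+364t,\quad 934+505t,\quad 1,$$
are positive and at most $m$.

b) By \eqref{eq:family} and the assumption on $k$, the only square roots of $D$ modulo $k$ are $\pm(168+91t)$. Since $168+91t<k/2$, we get $a=168+91t$ and $(D-a^2)/N=934+505t$.
\end{proof}

To satisfy the assumptions we use a standard sieve, as in \cite{Mi}. Its one input is the Siegel--Walfisz theorem \cite[\S 22]{Da}: for fixed $C$, the number of primes up to $Y$ in a reduced residue class modulo $d$ is $(1+o(1))Y/(\varphi(d)\log Y)$ as $Y\to\infty$, uniformly in the class and in $d\leq(\log Y)^C$.

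\begin{theorem}
Conjecture \ref{conjecture} fails for infinitely many squarefree $D\equiv 2\pmod 4$, and for infinitely many squarefree $D\equiv 3\pmod 4$.
\end{theorem}

\begin{proof}
For $t=4j$ we have $D\equiv 2\pmod 4$ and $k=1292j+597$. For $t=4j+3$ we have $D\equiv 3\pmod 4$ and $k=2(646j+783)$. In either case the odd part of $k$ is $Aj+B$ with fixed coprime $A,B$. The number $S$ of integers $1\leq j\leq X$ for which $Aj+B$ is prime satisfies $S\sim AX/(\varphi(A)\log X)$. By Proposition \ref{family}, it suffices to show that $D$ is squarefree for a positive proportion of these $j$.

By \eqref{eq:pell}, the numbers $m$ and $n$ are coprime, $23\nmid m$, and $3\nmid n$. Hence for an odd prime $\ell$, the condition $\ell^2\mid D$ confines $j$ to at most two classes modulo $\ell^2$, and for $j\leq X$ it forces $\ell=O(\sqrt X)$. The primes $\ell>\log^2X$ thus exclude at most $2(X/\ell^2+1)$ values of $j$ each, and $O(X/\log^2X)=o(S)$ values in total.

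For $\ell\leq\log^2X$, each class of $j$ modulo $\ell^2$ puts $Aj+B$ into one class modulo $A\ell^2$. We have $\varphi(A\ell^2)\geq\varphi(A)\ell(\ell-1)$, and a class that is not reduced contains at most one prime. By the Siegel--Walfisz theorem, these $\ell$ together exclude at most
$$(1+o(1))\,S\sum_{\ell\text{ odd prime}}\frac{2}{\ell(\ell-1)}\leq\left(\frac56+o(1)\right)S$$
of the $S$ values, because the sum over all integers $\ell\geq 3$ equals $1$ and the term $\ell=4$ equals $1/6$. So at least $(1/6+o(1))S$ values of $j$ remain.
\end{proof}

\end{document}
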